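\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\PSC}{PSC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\conj}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Limits of Sequences Derived from Characters]{The Best Possible Aperiodic Correlation of Sequences Derived from Characters}
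\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{merit factor, crosscorrelation, aperiodic, Legendre sequence, Gold sequence, trace function}

\begin{document}
\begin{abstract}
It is shown that no sequences given by an algebraic rule of bounded complexity over a finite field have asymptotic merit factor greater than $6.342061\ldots$, the value attained by shifted and appended Legendre sequences. The rule may combine characters of rational functions in any way, or more generally be any function of Frobenius classes. The resulting sequences may be interleaved, shifted, appended, or truncated to as little as the $4/5$ power of the period. It is also shown that pairs of such sequences stay bounded away from the Pursley-Sarwate bound. For pairs that are untruncated or have low periodic autocorrelation, the least asymptotic Pursley-Sarwate criterion is exactly $1.08195\ldots$, again attained by Legendre sequences. An asymptotic formula expresses mean square aperiodic crosscorrelation in terms of periodic correlations, and shows that Gold sequences of fixed decimation perform like random sequences.
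\end{abstract}
\maketitle

\section{Introduction}

Radar and multiuser communications call for sequences that resemble neither their own translates nor the translates of the other sequences in use. Let $f=(f_0,\ldots,f_{\ell-1})$ and $g=(g_0,\ldots,g_{\ell-1})$ be sequences of roots of unity, extended by zero to all of $\Z$. Their {\it aperiodic crosscorrelation at shift $s$} is $C_{f,g}(s)=\sum_j f_j\conj{g_{j+s}}$. The {\it crosscorrelation demerit factor}, the {\it autocorrelation demerit factor}, and Golay's {\it merit factor} are
\[
\CDF(f,g)=\frac{1}{\ell^2}\sum_{s\in\Z}|C_{f,g}(s)|^2,\quad \DF(f)=\CDF(f,f)-1,\quad \MF(f)=\frac{1}{\DF(f)}.
\]
Pursley and Sarwate \cite{PS} proved that the quantity
\[
\PSC(f,g)=\CDF(f,g)+\sqrt{\DF(f)\DF(g)},
\]
now called the {\it Pursley-Sarwate criterion}, is at least $1$. For long random binary sequences, the demerit factors are about $1$ and the criterion is about $2$.

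Characters of finite fields have been the main source of explicit sequences that do better. H\o holdt and Jensen \cite{HJ} obtained asymptotic merit factor $6$ from Legendre sequences. Jedwab, Katz, and Schmidt \cite{JKS1} raised this to
\[
\Phi=6.342061\ldots,\quad\text{the largest root of $29x^3-249x^2+417x-27$.}
\]
Many other constructions with characters have since been analyzed one at a time. Several reach $\Phi$ and none passes it. Yet $\Phi$ is no limit for binary sequences in general, since a recent preprint \cite{OAI} proves that their merit factors are unbounded. One therefore wants to know whether $\Phi$ is a true limit for constructions with characters, or whether the right formula has not yet been tried. The same question arises for the Pursley-Sarwate criterion, which Katz \cite{Katz} computed for pairs of m-sequences and pairs of Legendre sequences.

This paper shows that $\Phi$ is a true limit. In Section \ref{Alice} we define algebraic sequences of bounded complexity and state that $\Phi$ is their largest asymptotic merit factor. In Section \ref{Boris} we state the corresponding results for pairs, together with a general formula for crosscorrelation. The remaining sections contain the proofs.

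The proofs have two main steps. In Sections \ref{Clara} and \ref{Dennis} we show that the demerit factors of algebraic sequences are governed by an energy in which only pairs of Fourier coefficients interact. In Sections \ref{Elsa} and \ref{Felix} we minimize that energy. The fourth moments of Fourier coefficients that we use come from \cite{HJ,JKS2,Katz}. The idea of separating translates of a sheaf by their singularities is familiar from \cite{FKM2}, and the minimization uses the linear programming method for energy, as in \cite{CK}.

\section{Algebraic Sequences}\label{Alice}

\subsection{Definition of an Algebraic Sequence}

Let $F$ be a finite field of characteristic $p$ and order $q$, and let $B$ be a positive integer. Suppose that $L/F(T)$ is a Galois extension whose degree and genus are at most $B$, and that $c$ is a class function on its Galois group. A function $K\colon F\to\C$ has {\it complexity at most $B$} if, for some such $L$ and $c$, the values of $K$ and $c$ are roots of unity of order at most $B$, and all but at most $B$ elements $x\in F$ are unramified and satisfy
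\[
K(x)=c(\Frob_x).
\]
For example, let $R$ be a rational function of bounded degree. Then $\chi(R(x))$ has bounded complexity if $\chi$ is a multiplicative character of bounded order. So does $\epsilon(R(x))$ if $\epsilon$ is an additive character and $p$ is bounded. Any function of boundedly many of these, with values in a fixed set of roots of unity, again has bounded complexity. The coefficients of $R$ are arbitrary, and the Galois group need not be abelian.

We list field elements either in {\it additive order}, where $q=p$, $n=p$, and $x_t=t$, or in {\it multiplicative order}, where $n=q-1$ and $x_t=\alpha^t$ for any primitive element $\alpha$. Given $m\leq B$ functions $K_0,\ldots,K_{m-1}$ of complexity at most $B$, we interleave them to get a sequence $a$ of period $N=mn$:
\[
a(mt+i)=K_i(x_t)\qquad(t\in\Z,\ 0\leq i<m).
\]
We call $f=(a(0),\ldots,a(\ell-1))$ an {\it algebraic sequence of complexity at most $B$}, with {\it period} $N$ and {\it fractional length} $\Lambda=\ell/N$. Every shift of $a$ has the same form, because $K(x+1)$ and $K(\alpha x)$ have the same complexity as $K$. Thus the definition allows all shifts, as well as truncation ($\Lambda<1$) and appending ($\Lambda>1$).

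The definition covers binary m-sequences, Legendre, Weil, and Sidel'nikov sequences, cyclotomic sequences of bounded order, and Gold sequences of fixed decimation. It also covers their products with fixed periodic sequences, such as Parker's periodic and negaperiodic constructions (see \cite{JKS2}). Kasami and Gordon-Mills-Welch sequences are defined by polynomials of growing degree, and Jacobi sequences use composite moduli, so we make no claim about these.

Throughout, $B$ is fixed, limits are taken along a family in which $N\to\infty$, and implied constants may depend on $B$.

\subsection{Known Autocorrelation Properties}

Let $\Lambda_0=1.057827\ldots$ be the middle root of $4x^3-30x+27$. By \cite{JKS1} (see also \cite[Theorem 2.1]{JKS2}), suitably shifted Legendre sequences with $\Lambda\to\Lambda_0$ have $\MF(f)\to\Phi$, and
\begin{equation}\label{Greta}
1+\frac{1}{\Phi}=8-\frac{10}{\Lambda_0}+\frac{9}{2\Lambda_0^2}-\frac{4\Lambda_0}{3}.
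\end{equation}
The same maximum recurs for Parker's constructions \cite{JKS2} and for certain cyclotomic sequences \cite{BK,GS}. For m-sequences and Sidel'nikov sequences the maximum is $3.342065\ldots$ \cite{JKS2,GS}.

\subsection{New Results: Asymptotic Autocorrelation}

Our main result is proved in Section \ref{Elsa}.

\begin{theorem}\label{Henry}
Every family of algebraic sequences of complexity at most $B$ with $N\to\infty$ and $\ell\geq N^{4/5}$ satisfies
\[
\limsup\MF(f)\leq\Phi=6.342061\ldots.
\]
\end{theorem}

The bound does not depend on $B$, and Legendre sequences attain it. So no fixed formula, alphabet, or interleaving scheme improves on the Legendre symbol.

\section{Pairs of Algebraic Sequences}\label{Boris}

An {\it algebraic pair} $(f,g)$ consists of two algebraic sequences with the same field, the same listing $(x_t)$, and the same $m$ and $\ell$. We write $a$ and $b$ for the underlying periodic sequences, and put
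\[
\Omega_\Lambda(\tau)=\sum_{\nu\in\Z}\max\left(0,1-\frac{|\tau+\nu|}{\Lambda}\right)^2.
\]
This is $\Omega(1/\Lambda,\tau/\Lambda)$ in the notation of \cite{Katz}.

\subsection{Known Crosscorrelation Properties}

Let $f$ and $g$ be Legendre sequences with shifts $r$ and $s$, where $r/p\to R$, $s/p\to S$, and $\ell/p\to\Lambda>0$. Katz \cite[Theorem 4.1]{Katz} proved that
\begin{equation}\label{Irene}
\CDF(f,g)\to-\tfrac43\Lambda+\Omega_\Lambda(0)+\Omega_\Lambda(R-S)+\Omega_\Lambda(\Lambda+R+S).
\end{equation}
He obtained $\PSC\to7/6$ from the two halves of a Legendre sequence and from reversed m-sequences, and $\PSC\to13/12$ from two overlapping shifts of a Legendre sequence. The value $1$ is attained by Golay complementary pairs \cite{KM}.

\subsection{New Results: The Pursley-Sarwate Criterion}

Let $\Lambda_1=1.016896\ldots$ be the middle root of $16x^3-108x+93$, and let
\[
\Pi=14-\frac{18}{\Lambda_1}+\frac{31}{4\Lambda_1^2}-\frac{8\Lambda_1}{3}=1.08195\ldots.
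\]
We normalize periodic correlation, and periodic correlation with the conjugate reverse, as
\[
\rho_{a,b}(\tau)=\frac1N\sum_{t=0}^{N-1}a(t+\tau)\conj{b(t)},\qquad
\sigma_{a,b}(\tau)=\frac1N\sum_{t=0}^{N-1}a(t)b(\ell-1+\tau-t).
\]

\begin{theorem}\label{Jacob}
Consider a family of algebraic pairs of complexity at most $B$ in which $N\to\infty$ and $\Lambda$ tends to a positive real number.
\begin{enumerate}[(i).]
\item We always have $\liminf\PSC(f,g)>1.02$.
\item If $\ell\geq N$ throughout the family, then $\liminf\PSC(f,g)\geq\Pi$.
\item If $\rho_{a,a}(\tau)$ and $\rho_{b,b}(\tau)$ tend to $0$ uniformly for $\tau\not\equiv0\pmod N$, then $\liminf\PSC(f,g)\geq\Pi$.
\end{enumerate}
Pairs of Legendre sequences with $\Lambda\to\Lambda_1$ and fractional shifts tending to $1/8-\Lambda_1/2$ and $5/8-\Lambda_1/2$ have $\PSC(f,g)\to\Pi$.
\end{theorem}

Thus (ii) and (iii) are sharp. We do not determine the sharp constant for truncated pairs with large periodic autocorrelation.

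\subsection{New Results: Asymptotic Crosscorrelation}

Write $e(x)=e^{2\pi ix}$. Call a family {\it balanced} if each of its underlying periodic sequences satisfies $\max_k|\sum_{t=0}^{N-1}a(t)e(-kt/N)|=o(N)$. Lemma \ref{Oscar} shows that any other family has unbounded demerit factors.

\begin{theorem}\label{Karen}
Consider a balanced family as in Theorem \ref{Jacob}. For each pair there is a set $\Theta\subseteq\Z/N\Z$ of size $O(1)$, outside which $\rho_{a,a}$, $\rho_{b,b}$, $\rho_{a,b}$, and $\sigma_{a,b}$ are $O(N^{-1/2})$, such that
\begin{multline*}
\CDF(f,g)=\frac{2\Lambda}{3}\sum_{\tau\in\Z/N\Z}|\rho_{a,b}(\tau)|^2\\
+\sum_{\tau\in\Theta}\Big(\rho_{a,a}(\tau)\conj{\rho_{b,b}(\tau)}+|\rho_{a,b}(\tau)|^2+|\sigma_{a,b}(\tau)|^2\Big)\left(\Omega_\Lambda\Big(\frac{\tau}{N}\Big)-\frac{2\Lambda}{3}\right)+o(1).
\end{multline*}
\end{theorem}

Gold sequences are among the families left unanalyzed in \cite{Katz}. Let $d=2^k+1$ with $k\geq1$ fixed, let $[F:\F_2]$ be coprime to $2k$, and let $\epsilon$ be the canonical additive character of $F$. The {\it Gold sequence with parameter $u\in F^*$} lists $\epsilon(x^d+ux)$ in multiplicative order.

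\begin{theorem}\label{Louis}
Let $f$ and $g$ be Gold sequences with the same $d$ and $\alpha$, distinct nonzero parameters, and arbitrary shifts. If $q\to\infty$ and $\ell/(q-1)\to\Lambda>0$, then $\DF(f)\to2\Omega_\Lambda(0)-1$ and $\CDF(f,g)\to\Omega_\Lambda(0)$. In particular, both limits are $1$ when $\Lambda\leq1$.
\end{theorem}

\section{Fourier Coefficients of Algebraic Sequences}\label{Clara}

Fix a prime $\lambda\in\{2,3\}$ different from $p$, and identify $\conj{\Q}_\lambda$ with $\C$. We work on $\mathbb G_a$ in the additive case and on $\mathbb G_m$ in the multiplicative case. A {\it constituent} always means a geometrically irreducible constituent.

Let $K$ have complexity at most $B$, and expand $c=\sum_\pi c_\pi\operatorname{tr}\pi$ in irreducible characters of $\Gal(L/F(T))$. The coefficients $c_\pi$ lie in a finite set that depends only on $B$. Each $\pi$ gives a middle extension sheaf $\cF_\pi$ that is pure of weight $0$. Its rank, its number of singularities, and its Swan conductors are $O(1)$, by the Riemann-Hurwitz and conductor-discriminant formulae.

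Call $\pi$ {\it degenerate} if $\cF_\pi$ has a constituent that is constant (additive case) or is a Kummer sheaf $\cL_\chi$, with $\chi$ possibly trivial (multiplicative case). Frobenius permutes the isotypic components of $\cF_\pi$ transitively. So the trace function of a degenerate $\pi$ is either zero or has the form $\zeta\chi(x)$, where the root of unity $\zeta$ and the character $\chi$ have order $O(1)$, and $\chi$ is absent in the additive case.

Let $K^0$ be the contribution of the degenerate $\pi$ to $K$, and let $a^0$ be the sequence obtained by interleaving the $K_i^0$. Then $a^0$ belongs to a finite set of periodic sequences that depends only on $B$. The {\it spectrum} of $a$ is
\[
X(k)=N^{-1/2}\sum_{t=0}^{N-1}\big(a(t)-a^0(t)\big)e(-kt/N).
\]
We write $\E$ for the average over a period in $k$.

\begin{lemma}\label{Maria}
Let $X_1,\ldots,X_4$ be spectra of algebraic sequences of complexity at most $B$ with the same field, listing, and $m$. There is a positive integer $h$, depending only on $B$, such that the following hold with $Z=\{j\in\Z/N\Z:hj=0\}$, uniformly in $\tau\in\Z$.
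\begin{enumerate}[(i).]
\item $X_i(k)=O(1)$.
\item If one of $k_1,\ldots,k_4$ is incongruent modulo $Z$ to each of the others, then
\[
\E\,e(k\tau/N)X_1(k+k_1)X_2(k+k_2)\conj{X_3(k+k_3)X_4(k+k_4)}=O(N^{-1/2}).
\]
\item Each product $U$ of two of the functions $X_i$, $\conj{X_i}$ splits as $U^\flat+U^\sharp$, where $U^\flat$ is a combination of $O(1)$ characters of $\Z/N\Z$ with coefficients $O(1)$. For any two such products $U,V$ and any $j\notin Z$, both
\[
\E\,e(k\tau/N)U^\sharp(k)\quad\text{and}\quad\E\,e(k\tau/N)U^\sharp(k)\conj{V^\sharp(k+j)}
\]
are $O(N^{-1/2})$.
\end{enumerate}
\end{lemma}

We shall use (iii) in the following form. Write $U(k)=\sum_\tau u(\tau)e(-k\tau/N)$ and $V(k)=\sum_\tau v(\tau)e(-k\tau/N)$. Let $\Theta$ be any set of size $O(1)$ containing the frequencies of $U^\flat$ and $V^\flat$. Then $u$ and $v$ are $O(N^{-1/2})$ outside $\Theta$, and
\begin{equation}\label{Nigel}
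\E\,U(k)\conj{V(k+j)}=\sum_{\tau\in\Theta}u(\tau)\conj{v(\tau)}e(j\tau/N)+O(N^{-1/2})\qquad(j\notin Z).
\end{equation}
The same is true for bounded combinations of such products, each multiplied by a character of $\Z/N\Z$.

It is enough to prove the lemma for $m=1$. Indeed, the spectrum of an interleaved sequence is $m^{-1/2}\sum_ie(-ki/N)X^{(i)}(k)$, where $X^{(i)}$ is the $n$-periodic spectrum of the $i$th component. The average of $e(k\tau/N)$ times an $n$-periodic function vanishes unless $m\mid\tau$, and then it is an average of the kind that occurs for $m=1$.

Changing $O(1)$ values of $K$ changes the spectrum by $O(n^{-1/2})$. By linearity, we may thus replace each $K-K^0$ with the trace function of a single nondegenerate $\cF_\pi$. Once (i) is known, we may ignore $O(1)$ values of $k$ in each average.

\subsection{Proof of Lemma \ref{Maria} in Additive Order}

We may assume $p>B$, so that every $\cF_\pi$ is tame. Put $\psi(x)=e(-x/p)$. We use the following facts from \cite[Sections 7.3--7.5]{ESDE}. Let $\cF$ be a geometrically irreducible middle extension on $\mathbb G_a$ that is not of the form $\cL_{\psi(\tau x)}$. Its Fourier transform is a geometrically irreducible middle extension, with stalk $H^1_c(\mathbb G_a,\cF\otimes\cL_{\psi(kx)})$ at $k$. The normalized transform preserves purity of weight $0$. If $\cF$ is tame, then the slopes of its transform at infinity are at most $1$. The conductor of the transform is bounded in terms of that of $\cF$ \cite[Proposition 8.2]{FKM1}.

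If $\cF$ is tame and the sum of its drops is $D$, the Euler-Poincar\'e formula shows that the stalk has dimension $D$ for $k\neq0$ and $D-\rk\cF$ for $k=0$. Hence $-X_i$ is the trace function of a sheaf $\cG_i$ of weight $0$ and conductor $O(1)$ that is lisse away from $0$, and {\it every constituent of $\cG_i$ is ramified at $0$}. This proves (i). The dual of $\cG_i$ has the same properties and has the conjugate trace function.

By Deligne's theorem \cite{Deligne}, the average of the trace function of a pure sheaf of weight $0$ and conductor $O(1)$ is $O(p^{-1/2})$ unless the sheaf has a constant constituent. In (ii), suppose that $k_i$ differs from the other three shifts. A constant constituent of the tensor product would give a common constituent of the dual of the $i$th factor and the product of all the other factors. This is impossible, because the latter product is unramified at $-k_i$.

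In (iii), $U$ is the trace function of a tensor product $\cH$ of two of these sheaves. Write $\cH=\cH^\flat\oplus\cH^\sharp$, where $\cH^\sharp$ collects the constituents ramified at $0$. This decomposition is stable under Frobenius. A constituent of $\cH^\flat$ is lisse on $\mathbb G_a$ with slopes at most $1$. It must be some $\cL_{\psi(\tau k)}$, since otherwise the Euler-Poincar\'e formula would make its Fourier transform zero. The components with $\tau\notin\F_p$ are moved by Frobenius and contribute nothing to the trace. So the trace function $U^\flat$ of $\cH^\flat$ has the required form. The two estimates follow as in (ii), since in each the sheaf $\cH^\sharp$ is tensored with a sheaf unramified at $0$.\hfill\qedsymbol

\subsection{Proof of Lemma \ref{Maria} in Multiplicative Order}

Here the spectrum is not a trace function, and we use the Tannakian category of perverse sheaves on $\mathbb G_m$ under middle convolution $*$, following N.~M.~Katz \cite{CE}. Geometrically, its irreducible objects are the {\it punctual} objects $\delta_y$, which have dimension $1$, and the objects $\cF[1]$, where $\cF$ is an irreducible middle extension that is not a Kummer sheaf. The latter have dimension
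\begin{equation}\label{Olga}
\operatorname{Swan}_0\cF+\operatorname{Swan}_\infty\cF+\sum_{x\neq0,\infty}(\operatorname{drop}_x\cF+\operatorname{Swan}_x\cF).
\end{equation}
We write $\langle P\rangle$ for the geometric tensor category generated by $P$, and $\Gamma(P)$ for its group. We write $\rk P$ for the generic rank and $P^\vee$ for the dual. The twist $P\mapsto P_\kappa=P\otimes\cL_\kappa$ is a tensor equivalence. A character $\chi$ is {\it bad} for $P$ if $P_\chi$ has nonzero inertia invariants at $0$ or $\infty$, and is {\it good} otherwise. At most $2\rk P$ characters are bad.

Let $P$ be defined over $F$, semisimple, and pure of weight $0$. Let $t_P$ be its trace function, and put $S(P,\chi)=\sum_x\chi(x)t_P(x)$. We need these facts.
\begin{enumerate}[(a).]
\item We have $|S(P,\chi)|\leq\dim P$. Convolution and duality preserve purity of weight $0$. A character that is good for $P$ is good for every object of $\langle P\rangle$, and at such a character $S$ takes convolutions to products and duals to complex conjugates \cite[Chapters 3--5]{CE}.
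\item If $\Gamma(P)$ is finite, then $P$ is punctual \cite[Theorem 8.2]{CE}. For $d$ prime to $p$, direct image $[d]_*$ under the $d$th power map is a tensor functor \cite[Chapter 8]{CE}.
\item We have $\rk(P*Q)\leq\rk P\dim Q+\dim P\rk Q$. This is the Euler-Poincar\'e formula applied to a generic stalk; see \cite[Chapter 28]{CE}.
\end{enumerate}

Let $M$ be the direct sum of the objects $\cF_\pi(1/2)[1]$, over all nondegenerate $\pi$ of our four Galois groups. Its rank and dimension are $O(1)$, it has no punctual constituent, and its bad characters have order at most $B$. Define $\chi_0$ by $\chi_0(\alpha)=e(-1/n)$. Then $X_i(k)=-\sqrt{q/n}\,S(M_i,\chi_0^k)$ for a summand $M_i$ of $M$, and (a) gives (i).

By orthogonality, the average of $\conj{\chi(y)}S(P,\chi)$ over $\chi$ is $t_P(y)$. If $P$ has no punctual constituent, then $|t_P(y)|\leq q^{-1/2}\rk P$. By (a) and (c), part (ii) therefore reduces to showing that the convolution of the four relevant twists of $M_1$, $M_2$, $M_3^\vee$, $M_4^\vee$ has no punctual constituent. Suppose that $\delta_y$ occurs and that $k_i$ is the isolated shift. Then the dual of a constituent of the $i$th factor lies in the category generated by $\delta_y$ and the other three factors. This contradicts Lemma \ref{Peter} below.

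For (iii), split the convolution $P$ that corresponds to $U$ into its punctual part $P^\flat$ and its nonpunctual part $P^\sharp$. The function $S(P^\flat,\chi_0^k)$ has the form required of $U^\flat$, and the first estimate holds because $P^\sharp$ has no punctual constituent. If $Q$ corresponds to $V$ and $\kappa=\chi_0^j$, then Lemma \ref{Peter} shows that $P^\sharp*(Q^\sharp_\kappa)^\vee$ has no punctual constituent. This gives the second estimate.\hfill\qedsymbol

\medskip
It remains to supply the lemma that takes the place of ramification at $0$.

\begin{lemma}\label{Peter}
There is a positive integer $h$, depending only on $B$, with the following property. Let $\kappa_1,\ldots,\kappa_s$ be characters of $F^*$, and let $P=\delta_y\oplus M_{\kappa_2}\oplus\cdots\oplus M_{\kappa_s}$. If a nonpunctual irreducible object $A$ lies in both $\langle M_{\kappa_1}\rangle$ and $\langle P\rangle$, then $(\kappa_1/\kappa_i)^h=1$ for some $i\geq2$.
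\end{lemma}

\begin{proof}
All our objects are geometrically semisimple, so their groups are reductive.

Suppose first that the identity component of $\Gamma(A)$ is not a torus. For an object $Q$, let $\Ad Q$ be the summand of $Q*Q^\vee$ given by the derived Lie algebra of $\Gamma(Q)$. Its constituents are semisimple ideals, so they have dimension at least $3$ and are not punctual. If $A\in\langle Q\rangle$, then $\Gamma(Q)$ maps onto $\Gamma(A)$, so $\Ad A$ is a quotient of $\Ad Q$. The group of a direct sum embeds in the product of the groups of the summands, so $\Ad P\subseteq\bigoplus_{i\geq2}(\Ad M)_{\kappa_i}$. Since $\Ad A\neq0$, the objects $(\Ad M)_{\kappa_1}$ and $(\Ad M)_{\kappa_i}$ share a constituent for some $i\geq2$.

Thus $\kappa_1/\kappa_i$ lies in the set $\mathcal K$ of characters $\kappa$ of finite order such that $C_\kappa\cong C'$ for some nonpunctual constituents $C,C'$ of $M*M^\vee$. There are $O(1)$ choices of $C$ and $C'$. Each determines $\kappa^{\rk C}$, as one sees by taking determinants of the underlying local systems, and $\rk C=O(1)$ by (c). So $|\mathcal K|=O(1)$. The group $\Gal(\conj{\Q}_\lambda/\Q_\lambda)$ permutes the nondegenerate $\pi$, and hence preserves $\mathcal K$. The values of any $\kappa\in\mathcal K$ therefore generate an extension of $\Q_\lambda$ of degree $O(1)$. Such an extension contains $O(1)$ roots of unity, so $\kappa$ has order $O(1)$.

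Now suppose that the identity component of $\Gamma(A)$ is a torus. Choose $Q\in\langle A\rangle$ that is a faithful representation of the group of components. Up to multiplicities, $Q$ comes from a semisimple object of weight $0$ over a finite extension of $F$. So $Q$ is punctual by (b). Choose $d$ prime to $p$ with $x^d=1$ on its support. Then $\Gamma([d]_*A)$ is a subgroup of $\Gamma(A)$ that acts trivially on $Q$, so it lies in the torus. Hence $[d]_*A$ is a sum of objects of dimension $1$, and these are not punctual.

By \eqref{Olga}, each of these summands is tame at $0$ or at $\infty$. As $d$ is prime to $p$, it follows that $A$ is not totally wild at both points. So $A$ has a bad character $\chi$ over some finite extension of $F$. By (a), $\chi$ is bad for $M_{\kappa_1}$ and for some $M_{\kappa_i}$ with $i\geq2$. Then $\chi\kappa_1$ and $\chi\kappa_i$ have order at most $B$, and $\kappa_1/\kappa_i$ has order at most $B^2$.
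\end{proof}

\section{Connection with Polynomials and Norms}\label{Dennis}

Regard $f$ as the polynomial $\sum_jf_jz^j$. With norms taken on the unit circle, $\CDF(f,g)=\|fg\|_2^2/\ell^2$. In this section we assume that $\ell\geq N^{4/5}$ and $\Lambda=O(1)$. Put $D_k(\theta)=\sum_{t=0}^{\ell-1}e(t(\theta+k/N))$. We use the standard estimates
\begin{equation}\label{Quentin}
\sum_{k\in\Z/N\Z}|D_k(\theta)|=O(N\log N),\qquad\sum_{k\in\Z/N\Z}|D_k(\theta)|^2=O(N\ell).
\end{equation}

\begin{lemma}\label{Oscar}
Along any family with $a^0\neq0$, we have $\DF(f)\to\infty$. A family is balanced if and only if $a^0=0$ for all of its sequences of large period.
\end{lemma}

\begin{proof}
By Lemma \ref{Maria}(i) and \eqref{Quentin}, the contribution of $a-a^0$ to $f(e(\theta))$ is $N^{-1/2}\sum_kX(k)D_k(\theta)=O(\sqrt N\log N)$. There are finitely many possibilities for $a^0$. So if $a^0\neq0$, the mean of $a^0(t)\zeta^t$ is bounded away from $0$ for some $N$th root of unity $\zeta$. This gives the second claim, and also gives $|f(\zeta)|\gg\ell$. The Cauchy-Schwarz inequality gives $|f(\zeta)|^4\leq2\ell\|f^2\|_2^2$, so $\DF(f)\gg\ell$.
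\end{proof}

Write $x_+=\max(x,0)$, and let $W$ be the nonnegative function with Fourier transform $\widehat W(t)=(1-|t|)_+^2$, namely
\[
W(u)=\frac{1}{\pi^2u^2}\left(1-\frac{\sin2\pi u}{2\pi u}\right),\qquad W(0)=\frac23.
\]
Put $w_j=\Lambda W(\Lambda j)$. Poisson summation gives $\sum_{j\in\Z}w_je(j\tau)=\Omega_\Lambda(\tau)$.

\begin{lemma}\label{Rita}
Let $(f,g)$ be an algebraic pair with $a^0=b^0=0$ and spectra $X$, $Y$. For $k\in\Z$, put $y_k=X(k)e((\ell-1)k/(2N))$ and $z_k=Y(k)e((\ell-1)k/(2N))$. Then
\begin{multline*}
\CDF(f,g)=\sum_{j\in\Z}w_j\,\E\Big(|y_k|^2|z_{k+j}|^2+y_k\conj{z_k}\,\conj{y_{k+j}}z_{k+j}+y_kz_k\conj{y_{k+j}z_{k+j}}\Big)\\
-2w_0\,\E|y_kz_k|^2+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
Put $J(k_1,k_2,k_3,k_4)=\int_0^1D_{k_1}D_{k_2}\conj{D_{k_3}D_{k_4}}\,d\theta$. Then
\[
\|fg\|_2^2=N^{-2}\sum_{k_1,\ldots,k_4}X(k_1)Y(k_2)\conj{X(k_3)Y(k_4)}\,J(k_1,k_2,k_3,k_4).
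\]
The function $J$ is unchanged when the same $k$ is added to all four arguments, so we may average the product of spectra over $k$. By Lemma \ref{Maria}(ii) and \eqref{Quentin}, the quadruples with an entry that is isolated modulo $Z$ contribute $O(N^{3/2}\log^4N)=o(\ell^2)$.

Every other quadruple splits into two pairs whose entries are congruent modulo $Z$. If $j\in Z$ is nonzero, then $j/N$ is at distance at least $1/h$ from $\Z$. So one of $D_k(\theta)$ and $D_{k+j}(\theta)$ is $O(1)$, and $\sum_k|D_kD_{k+j}|=O(N\log N)$. For any $j$, this sum is $O(N\ell)$. The quadruples that do not split into two pairs of {\it equal} entries thus contribute $O(\ell\log N)$.

There remain the three families $(k,k',k,k')$, $(k,k',k',k)$, and $(k,k,k',k')$. Any two of them meet exactly in the diagonal, which must therefore be subtracted twice. On the first two families,
\[
J=\sum_{|s|<\ell}(\ell-|s|)^2e(s(k-k')/N)=\ell^2N\sum_{j\equiv k'-k\ (\mathrm{mod}\ N)}w_j,
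\]
by Poisson summation. On the third family, $J$ has the additional factor $e((\ell-1)(k-k')/N)$. On the diagonal, $J=\ell^2Nw_0+\ell/3$. Adding these contributions and dividing by $\ell^2$ gives the formula.
\end{proof}

Let $(v_k)$ be any periodic sequence in $\R^d$ with $\E|v_k|^2=1$. Put
\[
P(j)=\E|v_k|^2|v_{k+j}|^2,\qquad Q(j)=\E\langle v_k,v_{k+j}\rangle^2,\qquad S=P(0)=Q(0)\geq1,
\]
and define its {\it energy} to be
\[
\cE=\sum_{j\in\Z}w_j\big(P(j)+2Q(j)\big)-2w_0S.
\]
Let $\mu_1,\mu_2\geq0$ with $\mu_1+\mu_2=1$, and take $v_k=(\sqrt{\mu_1}\,y_k,\sqrt{\mu_2}\,z_k)$ in $\C^2=\R^4$. Parseval's identity gives $\E|v_k|^2=1$. Apply Lemma \ref{Rita} to $(f,f)$, $(f,g)$, $(g,f)$, and $(g,g)$, and use $|\zeta|^2+\re\zeta^2=2(\re\zeta)^2$ for the Hermitian product $\zeta$ of $v_k$ and $v_{k+j}$. We obtain
\begin{equation}\label{Simon}
\mu_1^2\CDF(f,f)+2\mu_1\mu_2\CDF(f,g)+\mu_2^2\CDF(g,g)=\cE+o(1).
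\end{equation}

Our bounds on the energy use only the following constraints. There are finite expansions $P(j)=\sum_\tau p_\tau e(j\tau)$ and $Q(j)=\sum_\tau q_\tau e(j\tau)$ over $\tau\in[0,1)$, and
\begin{equation}\label{Tanya}
0\leq Q(j)\leq P(j),\qquad p_\tau\geq0,\quad q_\tau\geq0,\qquad p_0=1,\quad q_0\geq1/d.
\end{equation}
Indeed, $p_\tau$ is the squared magnitude of a Fourier coefficient of $|v_k|^2$, and $q_\tau$ is the squared Hilbert-Schmidt norm of a Fourier coefficient of the matrix $v_kv_k^{\mathsf T}$. The mean of that matrix has trace $1$, which gives the bound on $q_0$.

\section{Proof of Theorem \ref{Henry}}\label{Elsa}

If $\Lambda\geq2$, then $C_{f,f}(\pm N)=\ell-N\geq\ell/2$, so $\MF(f)\leq2$. We may thus assume that $\Lambda<2$ and, by Lemma \ref{Oscar}, that $a^0=0$. Taking $\mu_1=1$ in \eqref{Simon} shows that $1+\DF(f)=\cE+o(1)$ for a sequence $(v_k)$ in $\R^2$. It is enough to prove that every such sequence has $\cE\geq1+1/\Phi$, for every $\Lambda>0$.

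Let $G$ and $H$ be the functions in Lemma \ref{Ursula} below. Then
\begin{align*}
\cE={}&\Lambda\sum_j\Big((W-H)(\Lambda j)\,P(j)+2(W-G)(\Lambda j)\,Q(j)\Big)\\
&+\Lambda\sum_j\Big(H(\Lambda j)\big(P(j)-Q(j)\big)+(2G+H)(\Lambda j)\,Q(j)\Big)-\tfrac43\Lambda S.
\end{align*}
Every term of the second sum is nonnegative, and the term with $j=0$ contributes $\frac43\Lambda S$. So the second line is nonnegative. By Poisson summation, the first line is
\[
\sum_\tau\sum_{\nu\in\Z}\Big(p_\tau(\widehat W-\widehat H)+2q_\tau(\widehat W-\widehat G)\Big)\left(\frac{\tau+\nu}{\Lambda}\right).
\]
All its terms are nonnegative. By \eqref{Tanya} with $d=2$, the term with $\tau=\nu=0$ is at least $2-\widehat H(0)-\widehat G(0)=1+1/\Phi$.\hfill\qedsymbol

\medskip
We now construct the two auxiliary functions.

\begin{lemma}\label{Ursula}
There are even continuous functions $G,H\colon\R\to\R$, which are $O(u^{-2})$ and have continuous, compactly supported Fourier transforms, such that
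\begin{enumerate}[(i).]
\item $\widehat G\leq\widehat W$ and $\widehat H\leq\widehat W$,
\item $2-\widehat G(0)-\widehat H(0)=1+1/\Phi$,
\item $2G(0)+H(0)=4/3$, and
\item $H\geq0$ and $2G+H\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\begin{gather*}
\eta=\frac{1}{2\Lambda_0}=0.47266\ldots,\qquad\delta=1-2\eta=0.05466\ldots,\\
\xi=(3+\sqrt3)\delta=0.25868\ldots.
\end{gather*}
The equation for $\Lambda_0$ becomes $30\eta^2-54\eta^3=1$. For $x\geq0$, let
\[
I(x)=\delta^2\big(1-(3+2\sqrt3)x/\xi\big)(1-x/\xi)_+^3.
\]
Then $I(0)=\delta^2$, $I'(0)=-2\delta$, $I''(0)=2$, and
\begin{equation}\label{Victor}
I'''(x)=-\frac2\xi\Big(1-\sqrt3\,(2x/\xi-1)\Big)\qquad(0<x<\xi).
\end{equation}
Since $I'''<0$ on $(0,\delta)$ and $I\leq0$ on $[\delta,\infty)$, we have the upper bound in
\begin{equation}\label{Wendy}
-\tfrac1{10}(\xi-x)_+^2\leq I(x)\leq(\delta-x)_+^2.
\end{equation}
The lower bound follows from $(x/\xi)(1-x/\xi)\leq1/4$.

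Define even functions $\widehat G$ and $\widehat H$ as follows. Put $E(x)=(x-\delta)^2-I(x)$, and for $t\geq0$ let
\begin{align*}
\widehat G(t)&=\begin{cases}(1-t)^2-2E(\eta-t)-3I(t)&\text{if $t\leq\eta$,}\\(1-t)^2&\text{if $\eta\leq t\leq2\eta$,}\\I(t-2\eta)&\text{if $t\geq2\eta$,}\end{cases}\\
\widehat H(t)&=\begin{cases}(1-t)^2-E(2\eta-t)-2I(t)&\text{if $t\leq2\eta$,}\\I(t-2\eta)&\text{if $t\geq2\eta$.}\end{cases}
\end{align*}
Both are continuously differentiable on $\R$. At $\eta$ and $2\eta$ this follows from $E(0)=E'(0)=0$ and $\xi<\eta$. At $0$ it follows from $2\eta+\delta=1$.

By \eqref{Wendy}, we have $E\geq0$, and (i) holds for $t\geq\xi$. Suppose that $t<\xi$, and let $x$ be $\eta-t$ or $2\eta-t$. Then $x-\delta\geq\xi-t>0$, so $I(x)\leq0$ and $E(x)\geq(\xi-t)^2$. The lower bound in \eqref{Wendy} now finishes the proof of (i).

For (ii), we compute
\[
2-\widehat G(0)-\widehat H(0)=2(\eta-\delta)^2+(2\eta-\delta)^2+5\delta^2=8-40\eta+54\eta^2.
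\]
The right side of \eqref{Greta} is $8-20\eta+18\eta^2-2/(3\eta)$. The two agree, since $2/(3\eta)=20\eta-36\eta^2$.

To find $G$ and $H$, let $r_0(t)=I''(|t|)$. Let $r(t)=2+2I''(|t|)$ for $|t|<\eta$, and $r(t)=I''(|t|-\eta)$ otherwise. Differentiating on each interval gives
\begin{align*}
\widehat G''(t)&=r(t+\eta)-2r(t)+r(t-\eta),\\
\widehat H''(t)&=r_0(t+2\eta)-2r_0(t)+r_0(t-2\eta).
\end{align*}
For $u>0$, put $\omega=2\pi u$, $\phi=\eta\omega$, and $\Psi=-\int_0^\xi I'''(x)e^{i\omega x}\,dx$. Integration by parts gives $\int_0^\xi I''(x)e^{i\omega x}\,dx=(\Psi-2)/(i\omega)$, whence
\[
\omega\,\widehat{r_0}(u)=2\im\Psi,\qquad\omega\,\widehat r(u)=2\sin\phi\,\re\Psi+(4+2\cos\phi)\im\Psi.
\]
Now $G=4\omega^{-2}\sin^2(\phi/2)\,\widehat r$ and $H=4\omega^{-2}\sin^2\phi\,\widehat{r_0}$, so
\begin{align*}
H(u)&=\frac{8\sin^2\phi}{\omega^3}\im\Psi,\\
(2G+H)(u)&=\frac{16\sin^2(\phi/2)}{\omega^3}\Big(\sin\phi\,\re\Psi+(3+2\cos\phi)\im\Psi\Big).
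\end{align*}
As $\Psi=2+2i\delta\omega+O(\omega^2)$, the second expression tends to $8\eta^2(\eta+5\delta)=40\eta^2-72\eta^3=4/3$ as $u\to0$. This proves (iii).

For (iv), we must show that $\im\Psi\geq0$ and
\begin{equation}\label{Xavier}
\im\Psi\geq\frac{-\sin\phi}{3+2\cos\phi}\,\re\Psi.
\end{equation}
The fraction always has magnitude at most $1/\sqrt5$. Put $\theta=\xi\omega/2$, so that $\phi=(2\eta/\xi)\theta<3.66\,\theta$. From \eqref{Victor},
\[
\frac{\theta\Psi}{2}=e^{i\theta}\left(\sin\theta-i\sqrt3\Big(\frac{\sin\theta}{\theta}-\cos\theta\Big)\right).
\]

Suppose first that $\theta\geq\pi/2$. The real part of this expression is $\sqrt3\,\theta^{-1}\sin^2\theta-(\sqrt3-1)\sin\theta\cos\theta$, which has magnitude less than $1.5$. The imaginary part is $\sin^2\theta+\sqrt3\cos^2\theta-\sqrt3\,\theta^{-1}\sin\theta\cos\theta$. It is at least $1$ for $\theta\leq\pi$, and at least $1-\sqrt3/(2\pi)>0.7$ for $\theta\geq\pi$. Since $0.7\sqrt5>1.5$, both inequalities hold.

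Now suppose that $0<\theta\leq\pi/2$. The argument of $\Psi$ is
\[
\beta(\theta)=\theta-\arctan\big(\sqrt3\,s(\theta)\big),\qquad\text{where }s(\theta)=\frac1\theta-\cot\theta=\frac\theta3+\frac{\theta^3}{45}+\cdots.
\]
The series has positive coefficients, so $\theta/3\leq s(\theta)\leq4\theta/\pi^2$ and $s'(\theta)\leq1-4/\pi^2$. It follows that $0<\beta<\pi/2$, so $\re\Psi$ and $\im\Psi$ are positive. It also follows that $\beta$ increases on $[0.85,\pi/2]$, where $\sqrt3\,s'<1.04<1+3s^2$. Direct evaluation gives $\beta(0.85)=0.373\ldots$ and $\beta(0.97)=0.430\ldots$. There are three ranges.
\begin{itemize}
\item If $\theta\leq0.85$, then $\phi<\pi$, and the right side of \eqref{Xavier} is negative.
\item If $0.85\leq\theta\leq0.97$, then $\phi<\pi+0.41$. The fraction in \eqref{Xavier} is then at most $\sin0.41/(3-2\cos0.41)<0.35<\tan\beta$.
\item If $\theta\geq0.97$, then $\tan\beta>\tan0.43>0.45>1/\sqrt5$.
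\end{itemize}
This proves \eqref{Xavier}, and with it (iv).
\end{proof}

\section{Proof of Theorem \ref{Jacob}}\label{Felix}

If $a^0\neq0$ or $b^0\neq0$ along a subfamily, then $\PSC(f,g)\to\infty$ there, by Lemma \ref{Oscar} and Theorem \ref{Henry}. So assume that $a^0=b^0=0$. Choose $\mu_1,\mu_2$ in \eqref{Simon} with $\mu_1^2\DF(f)=\mu_2^2\DF(g)$. The left side of \eqref{Simon} then equals $1+2\mu_1\mu_2(\PSC(f,g)-1)$. Since $\mu_1\mu_2\leq1/4$ and $\PSC(f,g)\geq1$, we get
\begin{equation}\label{Yvonne}
\PSC(f,g)\geq2\cE-1-o(1),
\end{equation}
where $\cE$ is the energy of a sequence in $\R^4$. Part (i) now follows from Lemma \ref{Zachary} below.

For $1\leq\Lambda\leq5/4$, put
\[
\cE_0(\Lambda)=\Omega_\Lambda(0)+\frac12\sum_{i=0}^3\Omega_\Lambda\Big(\frac i4\Big)-\frac{4\Lambda}3=\frac{15}2-\frac9\Lambda+\frac{31}{8\Lambda^2}-\frac{4\Lambda}3.
\]
Its minimum on this interval is $\cE_0(\Lambda_1)=(\Pi+1)/2$, and $\cE_0(1)=25/24$. For the Legendre pairs in the theorem, \eqref{Irene} shows that, with $\Lambda=\Lambda_1$,
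\begin{align*}
\CDF(f,g)&\to\Omega_\Lambda(0)+\Omega_\Lambda(\tfrac12)+\Omega_\Lambda(\tfrac34)-\tfrac43\Lambda,\\
\DF(f),\ \DF(g)&\to2\Omega_\Lambda(0)+\Omega_\Lambda(\tfrac14)-\tfrac43\Lambda-1.
\end{align*}
So their criterion tends to $2\cE_0(\Lambda_1)-1=\Pi$.

We now prove (ii). If $\Lambda\geq5/4$, then $\cE\geq\sum_jw_jP(j)\geq\Omega_\Lambda(0)\geq1.08>\cE_0(1)$. Suppose that $1\leq\Lambda\leq5/4$, and let $\gamma$ and $\gamma_0$ be as in Lemma \ref{Amy} below. Since $\Omega_\Lambda\geq\gamma$, we have $\sum_jw_jP(j)\geq\Omega_\Lambda(0)+\gamma(S-1)$. Together with that lemma, this gives
\[
\cE\geq\cE_0(\Lambda)+(S-1)\left(\gamma+2\gamma_0-\tfrac43\Lambda\right).
\]
On this interval $\gamma_0\geq\gamma\geq4\Lambda/9$, so $\cE\geq\cE_0(\Lambda_1)$, as required.

For (iii), we may assume that $\Lambda\leq1$. Since $\sum_jw_jP(j)\geq1$, it is enough to prove that
\begin{equation}\label{Bruno}
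\sum_{j\neq0}w_jQ(j)\geq\frac1{48}-o(1),
\end{equation}
for then $\cE\geq\cE_0(1)-o(1)$. The nonzero integers $j$ that reduce into $Z$ have $|j|\geq N/h$, so they are negligible here. Apply \eqref{Nigel} to the entries of $v_kv_k^{\mathsf T}$. For $j\notin Z$ it gives $Q(j)=Q^\flat(j)+o(1)$, where $Q^\flat$ consists of $O(1)$ terms $q_\tau e(j\tau)$ of the expansion of $Q$. We choose this set of frequencies to be symmetric and to contain $0$.

The Fourier coefficients of $|X|^2$ and $|Y|^2$ are $\rho_{a,a}$ and $\rho_{b,b}$. So \eqref{Nigel} and the hypothesis of (iii) give $P(j)=1+o(1)$ for $j\notin Z$. By Dirichlet's approximation theorem, some $j$ with $1\leq j\leq\sqrt N$ has $Q^\flat(j)=Q^\flat(0)+o(1)$. As $Q(j)\leq P(j)$, we conclude that $Q^\flat(0)\leq1+o(1)$.

If $\Lambda\leq1/\pi$, the left side of \eqref{Bruno} is
\[
\sum_jw_jQ^\flat(j)-w_0Q^\flat(0)+o(1)\geq\frac14-\frac{2}{3\pi}-o(1),
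\]
which suffices. If $1/\pi\leq\Lambda\leq1$, then $w_j\geq1/(\pi^2j^2)$ for $j\geq1$. Indeed, this inequality says that $\sin2\pi\Lambda j\leq2\pi\Lambda j(1-\Lambda)$. The left side is nonpositive when $j(1-\Lambda)\leq1/2$, and otherwise the right side is at least $1$. Since $Q\geq0$, we may thus replace the weights in \eqref{Bruno} with their values at $\Lambda=1$. We apply Lemma \ref{Amy} to $Q^\flat$ with $\Lambda=1$, where $\gamma_0<2/3$ and $\frac14\sum_i\Omega_1(i/4)=11/16$. This bounds the left side of \eqref{Bruno} below by
\[
\frac{11}{16}+\gamma_0\big(Q^\flat(0)-1\big)-\frac23Q^\flat(0)-o(1)\geq\frac1{48}-o(1).
\]
This completes the proof.\hfill\qedsymbol

\medskip
The two lemmata used above are as follows.

\begin{lemma}\label{Zachary}
For $d=4$ and any $\Lambda>0$, we have $\cE\geq(33/32)^{1/3}>1.0103$.
\end{lemma}

\begin{proof}
Let $W_c(u)=\sin^2(\pi cu)/(\pi u)^2$, whose Fourier transform is $(c-|t|)_+$. Then $W=\int_0^12W_c\,dc$. Put $s=\Lambda S$. Keeping only the term $j=0$, or only the frequency $0$, gives
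\[
\Lambda\sum_jW_c(\Lambda j)P(j)\geq\max(c^2s,c),\qquad\Lambda\sum_jW_c(\Lambda j)Q(j)\geq\max(c^2s,c/4).
\]
Therefore
\[
\cE\geq\int_0^1\Big(2\max(c^2s,c)+4(c/4-c^2s)_+\Big)\,dc.
\]
This is nonincreasing in $s$ for $s\leq1$. For $s\geq1$ it equals $\frac13\big(2s+\frac{33}{32}s^{-2}\big)$, and the inequality of arithmetic and geometric means finishes the proof.
\end{proof}

\begin{lemma}\label{Amy}
Let $1\leq\Lambda\leq5/4$, and put
\[
\gamma=2\Big(1-\frac1{2\Lambda}\Big)^2,\quad\gamma_0=\gamma+\frac{\pi+4}{16\pi\Lambda^2},\quad\gamma_1=\frac1{2\pi\Lambda^2},\quad\gamma_2=\frac{4-\pi}{16\pi\Lambda^2}.
\]
Then $\Omega_\Lambda\geq\gamma$. If $Q(j)=\sum_\tau q_\tau e(j\tau)$ is real, with all $q_\tau\geq0$ and $q_0\geq1/4$, then
\[
\sum_jw_jQ(j)\geq\frac14\sum_{i=0}^3\Omega_\Lambda\Big(\frac i4\Big)+\gamma_0\big(Q(0)-1\big)+\gamma_1Q(1)+\gamma_2Q(2).
\]
\end{lemma}

\begin{proof}
For $0\leq\tau\leq1$, the terms $\nu=0$ and $\nu=-1$ in the definition of $\Omega_\Lambda$ give $\Omega_\Lambda(\tau)\geq\gamma+2(\tau-\frac12)^2/\Lambda^2$, with equality for $1/4\leq\tau\leq3/4$. Put $y=\cos2\pi\tau$. Then
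\[
2\big(\tau-\tfrac12\big)^2=\frac{2}{\pi^2}\arcsin^2\sqrt{\frac{1+y}2},
\]
which is a power series in $1+y$ with nonnegative coefficients. Its third derivative is nonnegative, so it lies above its Hermite interpolant at the nodes $-1,0,0$. That interpolant is $\frac18+\frac{y}{2\pi}+(\frac1{2\pi}-\frac18)y^2$. Hence
\[
\Omega_\Lambda(\tau)\geq R(\tau):=\gamma_0+\gamma_1\cos2\pi\tau+\gamma_2\cos4\pi\tau,
\]
with equality at $\tau=1/4$, $1/2$, and $3/4$. It follows that
\[
\sum_jw_jQ(j)=\sum_\tau q_\tau\Omega_\Lambda(\tau)\geq\frac{\Omega_\Lambda(0)-R(0)}4+\gamma_0Q(0)+\gamma_1Q(1)+\gamma_2Q(2).
\]
This is the stated bound, because $\frac14\sum_{i=0}^3R(i/4)=\gamma_0$.
\end{proof}

\section{Proofs of Theorems \ref{Karen} and \ref{Louis}}

In Theorem \ref{Karen} we have $a^0=b^0=0$ for large $N$, by Lemma \ref{Oscar}. The functions $|y_k|^2$, $|z_k|^2$, $y_k\conj{z_k}$, and $y_kz_k$ of Lemma \ref{Rita} have Fourier coefficients $\rho_{a,a}$, $\rho_{b,b}$, $\rho_{a,b}$, and $\sigma_{a,b}$, respectively. In that lemma, the terms with $j=0$ and the subtracted term add up to
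\[
w_0\,\E|y_kz_k|^2=\frac{2\Lambda}3\sum_\tau|\rho_{a,b}(\tau)|^2.
\]
The nonzero $j$ that reduce into $Z$ have total weight $o(1)$. For the other $j$, we insert \eqref{Nigel} and use $\sum_{j\neq0}w_je(j\tau/N)=\Omega_\Lambda(\tau/N)-2\Lambda/3$. This proves Theorem \ref{Karen}.\hfill\qedsymbol

\medskip
Now let $a$ and $b$ be Gold sequences with parameters $u$ and $u'$, which may for the moment be equal. Shifts only translate the functions $\rho$ and $\sigma$. Up to such translations, the values of $N\rho_{a,b}$ and $N\sigma_{a,b}$ are
\[
\sum_{x\in F^*}\epsilon\big((c^d+1)x^d+(uc+u')x\big)\quad\text{and}\quad\sum_{x\in F^*}\epsilon\big(x^d+ux+c^dx^{-d}+u'cx^{-1}\big)
\]
for $c\in F^*$. Here $d$ is odd and coprime to $q-1$. Weil's bound shows that the family is balanced and that all these sums are $O(\sqrt q)$. The only exception is the first sum when $c=1$ and $u=u'$.

Gold's evaluation \cite{Gold} states that $\big(\sum_{x\in F}\epsilon(x^d+vx)\big)^2=q(1-\epsilon(v))$. For $c\neq1$, let $y$ be the unique element of $F$ with $y^d=c^d+1$. The square of the first sum is then $q\big(1-\epsilon((uc+u')/y)\big)+O(\sqrt q)$. The function $(uc+u')/y$ has a simple pole on the Fermat curve $y^d=c^d+1$, so Weil's bound on that curve gives $\sum_{c\neq0,1}\epsilon((uc+u')/y)=O(\sqrt q)$.

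Hence $\sum_\tau|\rho_{a,b}(\tau)|^2$ tends to $1$ if $u\neq u'$ and to $2$ if $a=b$. In Theorem \ref{Karen}, only $\tau=0$ contributes to the limit of the sum over $\Theta$, with coefficient $1$ and $2$ in these two cases. So $\CDF(f,g)\to\Omega_\Lambda(0)$ and $\CDF(f,f)\to2\Omega_\Lambda(0)$, which proves Theorem \ref{Louis}.\hfill\qedsymbol

\end{document}
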